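\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inter}{int}
\newcommand{\scalprod}[2]{\left\langle #1,#2 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Upper Bound Theorem for Dissections and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the upper bound theorem from triangulations to \emph{dissections} (partitions of the convex hull of a point set into simplices spanned by the points, which need not meet face-to-face).
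De Loera, Santos and Takeuchi found the bound for three-dimensional polytopes and asked for the correct statement in dimension four and higher.
We answer their question in every dimension.
If a set of $n$ points in $\R^d$ has $m$ extreme points, then its dissections have at most
\[
\binom{n-\lfloor d/2\rfloor-1}{\lceil d/2\rceil}+\binom{n-\lceil d/2\rceil-1}{\lfloor d/2\rfloor}-(m-d)
\]
simplices.
We prove that this value is attained for all $n$, $m$ and $d$, and that only triangulations attain it.
The main tool is a partition of the monomials in $n$ variables into translated orthants, which takes the place of shellings and of the Cohen--Macaulay property.
As applications, we obtain the matching lower bound theorem and bounds for weighted dissections, partitions into polytopes, fans and packings of simplices.
\end{abstract}

\section{Introduction}

Many questions about a polytope are answered by cutting it into simplices.
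In order to compute a volume or an integral, it is enough that the simplices cover the polytope without overlapping.
Such a decomposition is called a dissection.
It is called a triangulation if, in addition, the simplices form a simplicial complex.

The size of triangulations is well understood.
McMullen's upper bound theorem~\cite{McMullen} controls the regular ones, since they are projections of the lower facets of a polytope.
Stanley's extension to spheres~\cite{Stanley75} also covers the others, which may fail to be shellable~\cite{Rudin}.
We refer to~\cite{BL,RS,EPW,LRS} for the resulting bounds.

Much less is known about dissections, and their study does not reduce to that of triangulations of the same polytope.
Already in dimension three, a polytope can have a dissection that is smaller than all its triangulations~\cite{BBLR}, or one that is larger than all of them~\cite{DST}.
Nevertheless, De Loera, Santos and Takeuchi~\cite{DST} proved that a dissection of a $3$-polytope with $n$ vertices has at most $\binom{n-2}{2}$ tetrahedra, which is also the bound for triangulations.
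They then asked:
\begin{quote}
What is the correct upper bound theorem for dissections of $d$-dimensional polytopes with $d\ge 4$?
\end{quote}
Their proof repairs the regions where the tetrahedra do not match, so as to obtain a triangulated ball.
It relies on these regions being convex polygons, and they show that convexity is lost in dimension four.
The order of magnitude $n^{\lceil d/2\rceil}$ can be obtained from the argument in Seidel's asymptotic upper bound theorem~\cite{Seidel}.
To our knowledge, the exact bound was not known for any $d\geq 4$.

Throughout, $\N=\{0,1,2,\dots\}$ and $d\ge2$.
We abbreviate $k=\lceil d/2\rceil$ and $\ell=\lfloor d/2\rfloor$, so that $k+\ell=d$.

\subsection{Dissections and triangulations}

Let $A\subset\R^d$ be a set of $n$ points that affinely spans $\R^d$, and let $P=\conv(A)$.
We denote by $m$ the number of vertices of $P$, and we put $r=n-d-1$.
No general position is assumed.
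A \emph{simplex} of $A$ is an affinely independent subset of $d+1$ points.
We identify it with its convex hull when no confusion can arise.

A \emph{packing} of $A$ is a set of simplices of $A$ with pairwise disjoint interiors.
A \emph{dissection} of $A$ is a packing whose union is $P$.
A dissection is a \emph{triangulation} if any two of its simplices intersect in a common (possibly empty) face, and it is \emph{mismatching} otherwise.
The \emph{size} $|\D|$ of a packing $\D$ is its number of simplices.
A dissection \emph{of a polytope} is a dissection of its vertex set; this is the case $m=n$.

\subsection{Face numbers of simplicial polytopes}

We collect here the facts on polytopes that will be needed; see~\cite{Ziegler} for the background.
For $n\ge d+2$, the cyclic $(d+1)$-polytope with $n$ vertices has
\[
U(n,d)=\binom{r+k}{k}+\binom{r+\ell}{\ell}=\binom{n-\ell-1}{k}+\binom{n-k-1}{\ell}
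\]
facets.
We use the same formula for $n=d+1$, where it gives $2$.

The \emph{$h$-vector} of a simplicial $d$-polytope is defined by
\[
\sum_{i=0}^d h_it^i=\sum_G t^{|G|}(1-t)^{d-|G|},
\]
where $G$ runs over the vertex sets of the faces of its boundary, including the empty one.
If the polytope has $m$ vertices, then $h_1=m-d$.
The following inequalities were conjectured by McMullen and Walkup~\cite{MW}.

\begin{theorem}[Stanley~\cite{Stanley80}]\label{glbt}
The $h$-vector of a simplicial $d$-polytope satisfies $h_0\le h_1\le\dots\le h_{\lfloor d/2\rfloor}$.
\end{theorem}

We will apply this theorem only to a refinement of the boundary of $P$, and only in order to evaluate the last term of our bound.

\subsection{Our contribution}

Our main result is the following answer to the question above.

\begin{theorem}\label{main}
Let $A\subset\R^d$ be an affinely spanning set of $n$ points whose convex hull has $m$ vertices.
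\begin{enumerate}[(i)]
\item Every dissection of $A$ has size at most $U(n,d)-(m-d)$.
\item A dissection of exactly this size is a triangulation, and every subset of $A$ with at most $\lceil d/2\rceil$ points is one of its faces.
\item For all $n\ge m\ge d+1$, some point set has a triangulation of this size.
\end{enumerate}
\end{theorem}

For polytopes, the maximum is thus $U(n,d)-(n-d)$.
This equals $\binom{n-2}{2}$ for $d=3$, which recovers the result of~\cite{DST}.
It equals $(n-4)^2$ for $d=4$ and $\binom{n-3}{3}+\binom{n-5}{2}$ for $d=5$.
The value is the one known for triangulations, and the examples in (iii) are of the kind found in the work of Billera and Lee on polytope pairs~\cite{BL}.
What is new is that the bound survives without the face-to-face condition, and that any mismatch makes it strict.

In Section~\ref{sec:orthants}, we assign an index to each simplex and bound the number of simplices with small index.
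Two of the ingredients are classical.
One is the counting of simplices from two opposite directions~\cite{McMullen,Seidel}.
The other is the decomposition of a cone into half-open simplicial cones, familiar from Ehrhart theory~\cite{KV,BS}.
We combine them by distributing \emph{all} monomials in $n$ variables among the simplices, including those that are not supported on any simplex.
This gives a Stanley decomposition~\cite{Stanley82} of the polynomial ring whose parts all have dimension $d+1$.
No complex has to be built from the dissection.

Theorem~\ref{main} is proved in Section~\ref{sec:max}.
In Section~\ref{sec:other}, we determine the minimum size of a dissection and extend the upper bound to other kinds of decompositions.

\section{The index of a simplex and the orthant decomposition}\label{sec:orthants}

In this section, we first study the monomials that belong to a single simplicial cone.
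We then add up the contributions of all the simplices of a dissection.
The last step is to count the monomials that lie on the boundary of $P$.

\subsection{A detour through generating functions}

Let $(v_a)_{a\in A}$ be a finite family of vectors that spans a real vector space.
A \emph{basis} is a subset $\sigma\subset A$ whose vectors form a linear basis.
Every vector $y$ can be written uniquely as
\[
y=\sum_{a\in\sigma}\lambda^\sigma_a(y)\,v_a .
\]
A vector $w$ is \emph{generic} if $\lambda_a^\sigma(w)\neq0$ for all bases $\sigma$ and all $a\in\sigma$.
For such a vector, we define the \emph{restriction} and the \emph{index} of $\sigma$ as
\[
R_w(\sigma)=\{a\in\sigma:\lambda^\sigma_a(w)<0\},\qquad \ind_w(\sigma)=|R_w(\sigma)| .
\]
Reversing $w$ replaces the restriction by its complement.
Hence,
\begin{equation}\label{reverse}
\ind_w(\sigma)+\ind_{-w}(\sigma)=|\sigma| .
\end{equation}

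The \emph{half-open cone} $C_w(\sigma)$ is the set of vectors $y$ such that $y+\varepsilon w$ is interior to $\cone(\sigma)$ for all sufficiently small $\varepsilon>0$.
In coordinates,
\begin{equation}\label{halfopen}
C_w(\sigma)=\{y:\ \lambda^\sigma_a(y)>0\text{ for }a\in R_w(\sigma),\ \ \lambda^\sigma_a(y)\ge0\text{ for }a\in\sigma\setminus R_w(\sigma)\}.
\end{equation}

We call the elements $\mu\in\N^A$ \emph{monomials}.
The \emph{degree} of $\mu$ is $|\mu|=\sum_a\mu_a$, and its \emph{position} is $p(\mu)=\sum_a\mu_av_a$.
The indicator vector of $S\subset A$ is denoted by $\mathbf 1_S$, and $\N^S$ is regarded as a subset of $\N^A$.
Let
\[
M_w(\sigma)=\{\mu\in\N^A:\ p(\mu)\in C_w(\sigma)\}.
\]
We stress that the support of a monomial in $M_w(\sigma)$ need not be contained in $\sigma$.

\begin{lemma}\label{orthant}
Let $\sigma$ be a basis and let $w$ be generic.
For every $\nu\in\N^{A\setminus\sigma}$ there is a vector $e(\nu)\in\N^\sigma$ such that $M_w(\sigma)$ is the disjoint union of the orthants
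\[
\nu+e(\nu)+\N^\sigma,\qquad \nu\in\N^{A\setminus\sigma}.
\]
Moreover, $e(0)=\mathbf 1_{R_w(\sigma)}$.
Consequently,
\[
\sum_{\mu\in M_w(\sigma)}t^{|\mu|}=\frac{q_{\sigma,w}(t)}{(1-t)^{|\sigma|}},\qquad\text{where}\quad
q_{\sigma,w}(t)=t^{\ind_w(\sigma)}+\sum_{\nu\ne0}t^{|\nu|+|e(\nu)|}.
\]
\end{lemma}

\begin{proof}
Write a monomial as $\mu=\nu+f$, with $\nu\in\N^{A\setminus\sigma}$ and $f\in\N^\sigma$.
For each $a\in\sigma$,
\[
\lambda_a^\sigma(p(\mu))=\lambda_a^\sigma(p(\nu))+f_a .
\]
Once $\nu$ is fixed, the condition that~\eqref{halfopen} imposes on this coordinate involves only $f_a$.
It holds exactly when $f_a$ is at least some threshold $e_a(\nu)\in\N$.
For $\nu=0$, the threshold is $1$ if $a\in R_w(\sigma)$ and $0$ otherwise.
The orthant of $\nu$ has generating function $t^{|\nu|+|e(\nu)|}/(1-t)^{|\sigma|}$.
Only finitely many $\nu$ contribute to each degree, so these series can be added.
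\end{proof}

We call the orthant with $\nu=0$ the \emph{principal} orthant of $\sigma$.
The \emph{degree} of an orthant is the degree $|\nu|+|e(\nu)|$ of its apex.
Thus, the index of $\sigma$ is the degree of its principal orthant.
About the other orthants we will only need that they contribute non-negative coefficients to $q_{\sigma,w}$.

\subsection{The half-open cones of a dissection}\label{sec:identity}

We return to the point set $A\subset\R^d$.
Choose positive numbers $c_a$ and put $v_a=c_a\,(a,1)\in\R^{d+1}$ for $a\in A$.
The reader may take $c_a=1$ for now; other values will be used only for Theorem~\ref{main}(ii).
The bases of this family are the simplices of $A$, and the cone $K$ spanned by it is the cone over $P$.

A monomial is a \emph{boundary monomial} if its support is contained in a facet of $P$.
This includes the monomial $0$.
Equivalently, its position lies on the boundary of $K$.
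We define a power series $\beta(t)=\sum_j\beta_jt^j$ by
\[
\sum_{\mu\text{ boundary}}t^{|\mu|}=\frac{\beta(t)}{(1-t)^d}.
\]
It depends only on $A$, and not on the numbers $c_a$.

\begin{lemma}\label{partition}
Let $\D$ be a dissection of $A$, and let $w\in\inter K$ be generic.
The cones $C_w(\sigma)$ with $\sigma\in\D$ partition $K$, and the cones $C_{-w}(\sigma)$ partition $\inter K$.
\end{lemma}

\begin{proof}
Fix $y\in\R^{d+1}$ and a sign.
Since $w$ is generic, all the coordinates $\lambda_a^\sigma(y\pm\varepsilon w)$ are non-zero and have constant sign for small $\varepsilon>0$.
Thus, $y\pm\varepsilon w$ is interior to exactly one cone of $\D$ if it lies in $K$, and to none otherwise.
It remains to note that $y+\varepsilon w\in K$ for small $\varepsilon>0$ if and only if $y\in K$, and that $y-\varepsilon w\in K$ for small $\varepsilon>0$ if and only if $y\in\inter K$.
\end{proof}

The next identities are the core of the paper.
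Their right-hand sides do not depend on the dissection.

\begin{theorem}\label{identity}
Let $\D$ be a dissection of $A$, and let $w\in\inter K$ be generic.
Then,
\[
\sum_{\sigma\in\D}q_{\sigma,w}(t)=\frac1{(1-t)^r}
\qquad\text{and}\qquad
\sum_{\sigma\in\D}q_{\sigma,-w}(t)=\frac1{(1-t)^r}-(1-t)\beta(t).
\]
\end{theorem}

\begin{proof}
Every monomial has its position in $K$.
By Lemma~\ref{partition}, the sets $M_w(\sigma)$ partition $\N^A$, whose generating function is $(1-t)^{-n}$.
Likewise, the sets $M_{-w}(\sigma)$ partition the set of monomials that are not boundary monomials, whose generating function is $(1-t)^{-n}-\beta(t)(1-t)^{-d}$.
Apply Lemma~\ref{orthant} and multiply by $(1-t)^{d+1}$.
\end{proof}

For a packing $\D$, let $s_j(w)$ be the number of simplices $\sigma\in\D$ with $\ind_w(\sigma)\le j$.

\begin{corollary}\label{cumulative}
In the situation of Theorem~\ref{identity}, for every $j\geq0$,
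\[
s_j(w)\le\binom{r+j}{j}\qquad\text{and}\qquad s_j(-w)\le\binom{r+j}{j}-\beta_j .
\]
The first inequality is an equality if and only if all the orthants of degree at most $j$ in the sets $M_w(\sigma)$, $\sigma\in\D$, are principal.
\end{corollary}

\begin{proof}
Add up the coefficients of $t^0,\dots,t^j$ in each identity of Theorem~\ref{identity}.
On the left, we get the number of orthants of degree at most $j$, and exactly $s_j(\pm w)$ of them are principal.
On the right, $(1-t)^{-r}$ contributes $\binom{r+j}{j}$ and $(1-t)\beta(t)$ contributes $\beta_j$.
\end{proof}

\subsection{Relation to the $h$-vector}

If $\D$ is a triangulation and $w\in\inter K$ is generic, then $\sum_{\sigma\in\D}t^{\ind_w(\sigma)}$ is the $h$-polynomial of $\D$.
Theorem~\ref{identity} then yields the inequalities that are usually derived from the Cohen--Macaulay property.
For a mismatching dissection, this polynomial may depend on $w$.

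For instance, let $B$ be a three-dimensional triangular bipyramid.
It has a triangulation with two tetrahedra and another with three, whose $h$-polynomials are $1+t$ and $1+t+t^2$.
Let $P$ be the four-dimensional bipyramid over $B$.
We dissect $P$ by coning the first triangulation to one apex and the second triangulation to the other.
Let $w$ represent a point close to a generic interior point of $B$.
Depending on the side of $B$ on which this point lies, the polynomial is
\[
(1+t)+t(1+t+t^2)=1+2t+t^2+t^3\qquad\text{or}\qquad(1+t+t^2)+t(1+t)=1+2t+2t^2 .
\]
So the indices do not define an $h$-vector of the dissection, and we cannot use Dehn--Sommerville relations to pass from small indices to large ones.
This is why we need the second identity in Theorem~\ref{identity}.

\subsection{Counting the boundary monomials}

It remains to bound $\beta_j$ from below.
We translate $A$ so that the origin is interior to $P$.
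The following standard fact is proved in Appendix~\ref{app:refine}.

\begin{lemma}\label{refine}
There is a simplicial $d$-polytope $P'$ with $m$ vertices, which are positive multiples of the vertices of $P$, such that for each facet of $P'$ the corresponding $d$ vertices of $P$ lie in a common facet of $P$.
\end{lemma}

If $P$ is simplicial, we can take $P'=P$.

\begin{proposition}\label{boundary}
For $0\le j\le d$, we have $\beta_j\ge h_j(P')$.
In particular, $\beta_\ell\ge m-d$.
\end{proposition}

\begin{proof}
In this proof, we regard the points of $A$ themselves as vectors in $\R^d$, and positions and half-open cones refer to these vectors.
Let $\Sigma$ be the collection of $d$-subsets of $A$ that correspond to the facets of $P'$.
Their cones form a complete simplicial fan.
Each $\tau\in\Sigma$ lies in a unique facet $F_\tau$ of $P$.
Fix a generic vector $z\in\R^d$.
By the argument of Lemma~\ref{partition}, the cones $C_z(\tau)$ with $\tau\in\Sigma$ partition $\R^d$.

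Let $\mu\neq0$ be a boundary monomial with position in $C_z(\tau)$.
The point $p(\mu)/|\mu|$ lies on the boundary of $P$ and in $\cone(\tau)$.
Each ray from the origin meets the boundary only once, so this point lies in $\conv(\tau)\subset F_\tau$.
It is a convex combination of the support of $\mu$, with positive coefficients.
Since $F_\tau$ is a face, the support is contained in $F_\tau$.
Conversely, every monomial supported in $F_\tau$ is a boundary monomial.

Therefore, the boundary monomials are partitioned by the sets $M_z(\tau)$, where $M_z(\tau)$ is formed with respect to the family of vectors $A\cap F_\tau$.
Lemma~\ref{orthant} gives $\beta(t)=\sum_{\tau\in\Sigma}q_{\tau,z}(t)$.
Hence, $\beta_j$ is at least the number of $\tau\in\Sigma$ of index $j$.

This number is $h_j(P')$.
Indeed, let $G$ be a subset of a member of $\Sigma$.
Since the cones form a fan, \eqref{halfopen} shows that $\sum_{a\in G}a$ lies in $C_z(\tau)$ if and only if $R_z(\tau)\subset G\subset\tau$.
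So every face $G$ belongs to exactly one such interval, and the interval of $\tau$ contributes $t^{\ind_z(\tau)}$ to $\sum_Gt^{|G|}(1-t)^{d-|G|}$.

Finally, $\ell\ge1$, and Theorem~\ref{glbt} gives $h_\ell(P')\ge h_1(P')=m-d$.
\end{proof}

\section{The maximum size of a dissection}\label{sec:max}

We now put the two directions together.
We first prove a bound that takes the boundary of $P$ into account, and afterwards we examine the case of equality.

\subsection{The upper bound}

\begin{theorem}\label{refined}
Every dissection $\D$ of $A$ satisfies $|\D|\le U(n,d)-h_\ell(P')$.
\end{theorem}

\begin{proof}
Choose a generic $w\in\inter K$.
By~\eqref{reverse}, the two indices of a simplex add up to $d+1=k+\ell+1$.
So each simplex satisfies exactly one of $\ind_w(\sigma)\le k$ and $\ind_{-w}(\sigma)\le\ell$.
Corollary~\ref{cumulative} gives
\begin{equation}\label{twosides}
|\D|=s_k(w)+s_\ell(-w)\le\binom{r+k}{k}+\binom{r+\ell}{\ell}-\beta_\ell=U(n,d)-\beta_\ell ,
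\end{equation}
and $\beta_\ell\ge h_\ell(P')$ by Proposition~\ref{boundary}.
\end{proof}

Since $h_\ell(P')\ge m-d$, this proves Theorem~\ref{main}(i).

\subsection{Extremal dissections}

In order to detect a mismatch, we need it to be witnessed by few points.

\begin{lemma}\label{witness}
Let $\D$ be a mismatching dissection.
There are a simplex $\tau\in\D$ and a set $Z\subset A$ with $|Z|\le k$ and $Z\not\subset\tau$ such that some combination $\sum_{a\in Z}\gamma_a\,(a,1)$ with positive coefficients lies in $\cone(\tau)$.
\end{lemma}

\begin{proof}
There are $\sigma,\tau\in\D$ and a point $x$ that lies in both simplices but not in the convex hull of their common vertices.
The barycentric coordinates of $x$ in $\sigma$ and in $\tau$ are then different vectors of $\R^A$.
Their difference is a non-zero affine dependence, whose positive part is supported in $\sigma$ and whose negative part is supported in $\tau$.

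The two simplices have disjoint interiors, so they are weakly separated by a hyperplane $H$.
This hyperplane contains $x$.
It therefore contains every vertex of $\sigma$ or $\tau$ that has a positive barycentric coordinate for $x$, and hence the support of the dependence.

Every affine dependence is a sum of minimal ones whose signs agree with its own~\cite[Lecture~6]{Ziegler}.
Let $\gamma$ be one of these, with positive support $Z^+\subset\sigma$ and negative support $Z^-\subset\tau$.
A minimal dependent set in $H$ has at most $d+1$ points.
Exchanging the roles of $\sigma$ and $\tau$ if necessary, we may assume that $|Z^+|\le\lfloor(d+1)/2\rfloor=k$.
We have $Z^+\not\subset\tau$, because $\tau$ is affinely independent.
Finally,
\[
\sum_{a\in Z^+}\gamma_a\,(a,1)=\sum_{a\in Z^-}|\gamma_a|\,(a,1)\in\cone(\tau),
\]
so we can take $Z=Z^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
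Assume that $|\D|=U(n,d)-(m-d)$.
Then~\eqref{twosides} is an equality, and so $s_k(w)=\binom{r+k}{k}$.
This holds for every choice of the numbers $c_a$ and every generic $w\in\inter K$.
By Corollary~\ref{cumulative}, all the orthants of degree at most $k$ are principal.
A monomial of degree at most $k$ can only lie in an orthant of degree at most $k$.
We conclude that
\begin{equation}\label{standard}
\sigma\in\D,\quad\mu\in M_w(\sigma),\quad|\mu|\le k\qquad\Longrightarrow\qquad\mu\text{ is supported in }\sigma .
\end{equation}
Each monomial lies in some $M_w(\sigma)$.
Taking $\mu=\mathbf 1_S$, we see that every set $S\subset A$ with $|S|\le k$ is contained in a simplex of $\D$.

Suppose now that $\D$ is mismatching, and take $\tau$, $Z$ and $\gamma$ from Lemma~\ref{witness}.
Put $c_a=\gamma_a$ for $a\in Z$ and $c_a=1$ otherwise.
Then the position of $\mathbf 1_Z$ lies in $\cone(\tau)$.
Choose a generic $w$ in the interior of $\cone(\tau)$, so that $C_w(\tau)=\cone(\tau)$.
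The monomial $\mathbf 1_Z$ belongs to $M_w(\tau)$ and has degree at most $k$, but it is not supported in $\tau$.
This contradicts~\eqref{standard}.
\end{proof}

The triangulations required in Theorem~\ref{main}(iii) are projections of a cyclic $(d+1)$-polytope from a point that sees exactly $m-d$ of its facets.
The construction is given in Appendix~\ref{app:tight}.

\section{Other applications and related problems}\label{sec:other}

The index gives information on several neighboring questions.
From now on, $c_a=1$ for all $a\in A$.

\subsection{The minimum size of a dissection}

Stacked polytopes with $n$ vertices have triangulations of size $n-d$.
We show that mismatches cannot help at this end of the range either.

\begin{proposition}\label{lower}
Every dissection $\D$ of a $d$-polytope with $n$ vertices has size at least $n-d$.
If it is mismatching, then its size is at least $n-d+1$.
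\end{proposition}

\begin{proof}
Let $w\in\inter K$ be generic.
Exactly one simplex of $\D$ has index $0$.
Each $a\in A$ is a vertex of $P$, so $v_a\in\cone(\sigma)$ only if $a\in\sigma$.
Thus, $v_a\in C_w(\sigma)$ if and only if $R_w(\sigma)\subset\{a\}\subset\sigma$.
By Lemma~\ref{partition}, this happens for exactly one $\sigma\in\D$.
The simplex of index $0$ accounts for $d+1$ vertices, each simplex of index $1$ accounts for one, and the others account for none.
Therefore, $s_1(w)=n-d$, and the first claim follows.

Assume that $|\D|=n-d$.
Then no simplex has index greater than $1$, for any generic $w\in\inter K$.
If a $(d-2)$-face of some $\sigma\in\D$ met the interior of $P$, we could find nearby a generic interior point with two negative barycentric coordinates in $\sigma$.
Hence, all the $(d-2)$-faces of the simplices of $\D$ lie in the boundary of $P$.
We prove by induction on $|\D|$ that a dissection of a polytope with this property is a triangulation.

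If $|\D|>1$, a facet $F$ of some $\sigma\in\D$ meets the interior of $P$.
Let $H$ be its hyperplane.
The relative boundary of $F$ lies in the boundary of $P$, so $F=P\cap H$.
If $H$ met the interior of a simplex of $\D$, that simplex would overlap $\sigma$.
So $H$ splits $P$ into two polytopes and $\D$ into dissections of them, which again have all their $(d-2)$-faces in the boundary.
By induction, both are triangulations.
The only points of $A$ in $F$ are the vertices of $F$, so $F$ is a face of both, and their union is a triangulation.
\end{proof}

\subsection{Weighted dissections, polytopes and fans}

A \emph{weighted dissection} assigns a weight $y_\sigma\ge0$ to each simplex of $A$, in such a way that the simplices containing a point have total weight $1$ for almost every point of $P$.
These are the feasible solutions of the natural linear relaxation of the problem of finding a largest dissection.

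\begin{proposition}~
\begin{enumerate}[(i)]
\item Every weighted dissection of $A$ satisfies $\sum_\sigma y_\sigma\le U(n,d)-(m-d)$.
\item Let $Q_1,\dots,Q_s$ be $d$-polytopes with vertices in $A$, with disjoint interiors and with union $P$.
If $Q_i$ has $n_i$ vertices, then $\sum_i(n_i-d)\le U(n,d)-(m-d)$.
\item If $\R^{d+1}$ is covered by full-dimensional simplicial cones with disjoint interiors, whose generators are taken from a set of $n$ vectors, then there are at most $U(n,d)$ cones.
\end{enumerate}
\end{proposition}

\begin{proof}
\hfill
\begin{enumerate}[(i)]
\item The total weight covering a point is locally constant outside the facet hyperplanes of the simplices.
So the proof of Lemma~\ref{partition} shows that the cones $C_w(\sigma)$ cover each point of $K$ with total weight $1$, and that the cones $C_{-w}(\sigma)$ do the same for $\inter K$.
Theorem~\ref{identity}, Corollary~\ref{cumulative} and~\eqref{twosides} then hold with each simplex counted with its weight.
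\item Triangulate each $Q_i$ with its own vertices, independently of the others.
By Proposition~\ref{lower}, this takes at least $n_i-d$ simplices.
All these simplices together form a dissection of $A$.
\item For a generic $w$, the half-open cones partition $\R^{d+1}$, and the same is true for $-w$.
Hence, the first inequality of Corollary~\ref{cumulative} holds in both directions, and the number of cones is $s_k(w)+s_\ell(-w)\le U(n,d)$.\qedhere
\end{enumerate}
\end{proof}

Part (iii), applied to the cones over the facets of a simplicial polytope, is McMullen's bound on the number of facets.

\subsection{Packings of simplices}

Theorem~\ref{identity} uses that the simplices cover $P$.
For packings, we can still prove the first inequality of Corollary~\ref{cumulative} for a suitable $w$.
We do so by averaging the double counting of McMullen~\cite{McMullen} over lexicographic directions.

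\begin{lemma}\label{average}
For every packing $\D$ of $A$ and every $j$ with $0\le j\le d$, there is a generic $w\in\inter K$ with $s_j(w)\le\binom{r+j}{j}$.
\end{lemma}

\begin{proof}
For an ordering $\pi=(a_1,\dots,a_n)$ of $A$, let $w_\pi=\sum_i\varepsilon^iv_{a_i}$, where $\varepsilon>0$ is sufficiently small.
This vector is generic and interior to $K$.
The sign of $\lambda^\sigma_a(w_\pi)$ is that of the first non-zero number in the sequence $\lambda_a^\sigma(v_{a_1}),\dots,\lambda_a^\sigma(v_{a_n})$.
Let $\pi^b$ be the ordering obtained by moving $b$ to the front.
If $b\in\sigma$, then $\lambda_b^\sigma(v_b)=1$ and the other coordinates of $v_b$ vanish.
Thus,
\[
R_{w_{\pi^b}}(\sigma)=R_{w_\pi}(\sigma)\setminus\{b\}.
\]

For $0\le i<d$, we count the pairs $(\sigma,b)$ with $b\in\sigma\in\D$ and $|R_{w_\pi}(\sigma)\setminus\{b\}|\le i$.
A simplex of index at most $i$ occurs in $d+1$ pairs, and a simplex of index $i+1$ occurs in $i+1$ pairs.
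On the other hand, a point $b$ occurs in at most $s_i(w_{\pi^b})$ pairs.
Therefore,
\[
(d-i)\,s_i(w_\pi)+(i+1)\,s_{i+1}(w_\pi)\le\sum_{b\in A}s_i(w_{\pi^b}).
\]
Let $\bar s_i$ be the average of $s_i(w_\pi)$ over all orderings.
If $\pi$ and $b$ are independent and uniformly random, then $\pi^b$ is uniformly random.
Averaging the last inequality gives $(i+1)\,\bar s_{i+1}\le(r+i+1)\,\bar s_i$.
Since the simplices do not overlap, $\bar s_0\le1$.
Hence, $\bar s_j\le\binom{r+j}{j}$.
\end{proof}

\begin{proposition}\label{packing}
For fixed $d$, every packing of $A$ has size at most $U(n,d)+O(n^{\ell-1})$.
If $d\le5$ and $A$ is the vertex set of a polytope, then its size is at most $U(n,d)-(n-d)$.
\end{proposition}

\begin{proof}
Take $w$ from Lemma~\ref{average} with $j=k$.
As in~\eqref{twosides}, the size is $s_k(w)+s_\ell(-w)$, so we have to estimate $s_\ell(-w)$.
The cones $C_{-w}(\sigma)$ are pairwise disjoint and contained in $\inter K$, and $C_{-w}(\sigma)$ contains the sum of the vectors in $R_{-w}(\sigma)$.
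So the sets $R_{-w}(\sigma)$ are distinct, and none of them is contained in a facet of $P$.
In particular,
\[
s_\ell(-w)\le\sum_{i=1}^{\ell}\binom ni=\binom{r+\ell}{\ell}+O(n^{\ell-1}),
\]
which gives the first claim.

Now let $A$ be the vertex set of $P$.
Then $|R_{-w}(\sigma)|\ge2$ for all $\sigma$.
If $\ell=1$, we get $s_1(-w)=0=\binom{r+1}{1}-(n-d)$.
If $\ell=2$, the inequality $h_2(P')\ge h_1(P')$ says that $P'$ has at least $dn-\binom{d+1}{2}$ edges.
Each of them gives a pair of points of $A$ in a facet of $P$.
Thus,
\[
s_2(-w)\le\binom n2-dn+\binom{d+1}2=\binom{r+2}{2}-(n-d).\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}

We have determined the maximum size of a dissection in terms of the number of points, the number of extreme points and the dimension.
Although a particular polytope may gain from mismatches, the extremal examples are always triangulations.
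The proof sorts the monomials according to the half-open cone that contains their position.
The monomials that are supported on no simplex also fall into orthants of dimension $d+1$, so they can only lower the number of simplices with small index.

For packings, our result is exact only for polytopes of dimension at most five.
We do not know whether the bound of Theorem~\ref{main} holds for all packings.
By Lemma~\ref{average}, it would be enough to prove the second inequality of Corollary~\ref{cumulative} on average over the vectors $w_\pi$.

Theorem~\ref{main}(ii) shows that a mismatching dissection loses at least one simplex, but we have not determined the largest size of such a dissection.
It is also natural to ask for a lower bound that depends on the boundary, as Theorem~\ref{refined} does for the upper bound.
For instance, must every dissection of a simplicial $d$-polytope $P$ have at least $h_{\lfloor d/2\rfloor}(P)$ simplices?

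{\small
\begin{thebibliography}{99}

\bibitem{BS}
M.~Beck and R.~Sanyal.
\newblock {\em Combinatorial Reciprocity Theorems}.
\newblock American Mathematical Society, 2018.

\bibitem{BBLR}
A.~Below, U.~Brehm, J.~A. De~Loera, and J.~Richter-Gebert.
\newblock Minimal simplicial dissections and triangulations of convex 3-polytopes.
\newblock {\em Discrete Comput. Geom.}, 24:35--48, 2000.

\bibitem{BL}
L.~J. Billera and C.~W. Lee.
\newblock The numbers of faces of polytope pairs and unbounded polyhedra.
\newblock {\em European J. Combin.}, 2:307--322, 1981.

\bibitem{LRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos.
\newblock {\em Triangulations: Structures for Algorithms and Applications}.
\newblock Springer, 2010.

\bibitem{DST}
J.~A. De~Loera, F.~Santos, and F.~Takeuchi.
\newblock Extremal properties for dissections of convex 3-polytopes.
\newblock {\em SIAM J. Discrete Math.}, 14:143--161, 2001.
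\newblock arXiv:math/0012169.

\bibitem{EPW}
H.~Edelsbrunner, F.~P. Preparata, and D.~B. West.
\newblock Tetrahedrizing point sets in three dimensions.
\newblock {\em J. Symbolic Comput.}, 10:335--347, 1990.

\bibitem{Grunbaum}
B.~Gr\"unbaum.
\newblock {\em Convex Polytopes}.
\newblock Springer, second edition, 2003.

\bibitem{KV}
M.~K\"oppe and S.~Verdoolaege.
\newblock Computing parametric rational generating functions with a primal Barvinok algorithm.
\newblock {\em Electron. J. Combin.}, 15:R16, 2008.

\bibitem{McMullen}
P.~McMullen.
\newblock The maximum numbers of faces of a convex polytope.
\newblock {\em Mathematika}, 17:179--184, 1970.

\bibitem{MW}
P.~McMullen and D.~W. Walkup.
\newblock A generalized lower-bound conjecture for simplicial polytopes.
\newblock {\em Mathematika}, 18:264--273, 1971.

\bibitem{RS}
B.~L. Rothschild and E.~G. Straus.
\newblock On triangulations of the convex hull of $n$ points.
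\newblock {\em Combinatorica}, 5:167--179, 1985.

\bibitem{Rudin}
M.~E. Rudin.
\newblock An unshellable triangulation of a tetrahedron.
\newblock {\em Bull. Amer. Math. Soc.}, 64:90--91, 1958.

\bibitem{Seidel}
R.~Seidel.
\newblock The upper bound theorem for polytopes: an easy proof of its asymptotic version.
\newblock {\em Comput. Geom.}, 5:115--116, 1995.

\bibitem{Stanley75}
R.~P. Stanley.
\newblock The upper bound conjecture and Cohen--Macaulay rings.
\newblock {\em Stud. Appl. Math.}, 54:135--142, 1975.

\bibitem{Stanley80}
R.~P. Stanley.
\newblock The number of faces of a simplicial convex polytope.
\newblock {\em Adv. Math.}, 35:236--238, 1980.

\bibitem{Stanley82}
R.~P. Stanley.
\newblock Linear Diophantine equations and local cohomology.
\newblock {\em Invent. Math.}, 68:175--193, 1982.

\bibitem{Ziegler}
G.~M. Ziegler.
\newblock {\em Lectures on Polytopes}.
\newblock Springer, 1995.

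\end{thebibliography}
}

\appendix

\section{Proof of Lemma~\ref{refine}}\label{app:refine}

Multiply each vertex $a$ of $P$ by $1+\varepsilon_a$, where $0<\varepsilon_a<\delta$, and let $P'$ be the convex hull of the new points.
If $\delta$ is small, all $m$ points are vertices of $P'$.
Since $P\subset P'$, every facet of $P'$ has an equation $\scalprod{u}{x}=1$ with $u$ in the polar of $P$, which is compact.

Suppose that $d+1$ of the new points lie on such a facet.
The corresponding vertices of $P$ satisfy a non-trivial linear relation $\sum_a\gamma_aa=0$.
Taking the scalar product with $u$ gives $\sum_a\gamma_a/(1+\varepsilon_a)=0$.
We fix one relation for each set of $d+1$ vertices, and choose the numbers $\varepsilon_a$ so that none of these finitely many equations holds.
Then $P'$ is simplicial.

Assume that the last property in the lemma fails for arbitrarily small $\delta$.
Then some set $\tau$ of vertices, not contained in a facet of $P$, gives a facet of $P'$ along a sequence with $\delta\to0$.
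A subsequence of the corresponding vectors $u$ converges to a vector $u_0$ in the polar of $P$, and $\scalprod{u_0}{a}=1$ for all $a\in\tau$.
Hence, $\tau$ lies in a proper face of $P$, which is a contradiction.
\qed

\section{Triangulations of maximum size}\label{app:tight}

We prove Theorem~\ref{main}(iii).
A simplex settles the case $n=d+1$, so let $n\ge d+2$.
Let $Q\subset\R^{d+1}$ be the cyclic polytope with vertices labeled $1,\dots,n$ along the moment curve, and let $G=\{1,\dots,d-1\}$.
By Gale's evenness condition~\cite{Ziegler}, the facets that contain $G$ are
\[
F_i=G\cup\{i,i+1\}\quad(d\le i\le n-1)\qquad\text{and}\qquad F_n=G\cup\{d,n\}.
\]
They appear around the face $G$ in this cyclic order.

Modulo the affine hull of $G$, these facets bound a pointed three-dimensional cone.
Their inner normals are the extreme rays of the dual cone, in the same cyclic order.
The facets $F_d,\dots,F_{m-1}$ form a non-empty proper interval in that order.
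Such an interval of vertices of a convex polygon can be strictly separated from the other vertices by a line.
So there is a direction $v$ on which the inner normals of $F_d,\dots,F_{m-1}$ are negative and those of $F_m,\dots,F_n$ are positive.
Let $g$ be a point in the relative interior of the face $G$, and put $x=g+\varepsilon v$ for a small $\varepsilon>0$.
Then $x$ is strictly beyond the $m-d$ facets $F_d,\dots,F_{m-1}$ and strictly beneath all the other facets of $Q$.

Project $Q$ from $x$ onto a hyperplane that separates $x$ from $Q$.
The union of the facets that $x$ is beneath is mapped bijectively onto the image $P$ of $Q$.
Their images form a triangulation of $P$ of size $U(n,d)-(m-d)$.

Every vertex of $Q$ lies in one of these facets.
Indeed, the vertices of $G$ lie in $F_n$, and any other vertex lies in at least $d+1\ge3$ facets, at most two of which are among $F_d,\dots,F_{m-1}$.
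So the triangulation has $n$ distinct vertices.
The polytope $P$ is the vertex figure of $\conv(Q\cup\{x\})$ at $x$.
By the beneath-beyond theorem~\cite[Section~5.2]{Grunbaum}, its vertices are the images of the vertices of $Q$ that lie both in a facet that $x$ is beneath and in a facet that $x$ is beyond.
These are exactly $1,\dots,m$.
\qed

\end{document}
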